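\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bNS}{\overline{NS}}
\newcommand{\bHdg}{\overline{Hdg}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spe}{sp}

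\begin{document}

\title[Factoriality and N\'eron-Severi groups of a singular divisor]
{Factoriality and N\'eron-Severi groups of an arbitrarily singular
divisor in a smooth complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a smooth complete intersection of dimension $2m$ and
multidegree $n_1\leq\dots\leq n_r$, and let $X$ be the divisor cut on
$F$ by a hypersurface $G$ of degree $k\leq n_1$. Nothing is assumed on
the singularities of $G$ or of $X$. We compute the kernel of
$H_{2m}(X;\bZ)\to H_{2m}(F;\bZ)$, modulo linear sections, as a direct
sum over the hypersurfaces of degree $k$ which cut $X$ on $F$. When
$k<n_1$ and $F$ is very general through $X$, we prove that
$NS_m(X)\to NS_m(F)$ is rationally surjective, except for quadrics,
cubic surfaces and intersections of two quadrics. This range of degrees
is optimal. For threefolds the result holds over $\bZ$: if $X$ is
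normal there is an exact sequence
$0\to \Cl(G)/h\to \Cl(X)/h\to NS_2(F)/h^2\to 0$. So $X$ is factorial if
and only if $G$ is factorial and $NS_2(F)$ has rank one. The integral
Hodge classes of $F$, modulo the algebraic ones, form the kernel of
$\Br(G_{\reg})\to\Br(X_{\reg})$. This extends a theorem of Di Gennaro
and Franco, in which $G$ is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective threefold which is a complete
intersection. It is called \emph{factorial} when its homogeneous
coordinate ring has unique factorization, that is, when the class group
$\Cl(X)$ is generated by the hyperplane class $h$. For singular $X$
this depends on the position of the singular points and not only on
their type (see \cite{Ch}, \cite{Kl}, \cite{PRS}, \cite{JS}).

For a projective scheme $T$, let $NS_p(T)\subseteq H_{2p}(T)$ be the
group of classes of algebraic $p$-cycles. Coefficients are integral
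unless others are indicated. Di Gennaro and Franco related factoriality
to the N\'eron-Severi group of a smooth fourfold through $X$. Let
$X\subset\Ps^{2m+1}$ be the intersection of two \emph{smooth}
hypersurfaces $F$ and $G$ of degrees $n>k$. They proved
(\cite{DF1}, Theorems 1.1 and 1.2) that $\rk NS_m(F)=1$ implies
$\rk NS_m(X)=1$, and that $NS_m(X)\otimes\bQ\to NS_m(F)\otimes\bQ$ is
onto when $n>2m+1$ and $F$ is very general through $X$. For $m=2$ and
such an $F$, it follows that $X$ is factorial if and only if
$\rk NS_2(F)=1$.

They later showed that $H_{2m}(X)\to H_{2m}(F)$ is injective, and that
its image and $h^m$ span a primitive sublattice, with $\Ps^{2m+1}$
replaced by any smooth complete intersection (\cite{DF3}, Theorem 2.3).
In \cite{DF2}, \cite{DF4} and \cite{DF5} the ambient variety is any
smooth projective one, and the bound on $n$ becomes a hypothesis on the
Hodge type of the vanishing cohomology. These papers go on to treat
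hypersurfaces through a base locus of dimension at most $m$, extending
\cite{Lo} and \cite{OS}. In all of them $G$ is smooth and $k<n$, which
forces the singularities of $X$ to be isolated. For singular $G$ both
the injectivity and the criterion are false (\cite{Ch}, Example 5, and
the introduction of \cite{DF3}), because $X$ may inherit divisors from
$G$. Compare the \emph{induced defect} of \cite{Kl}.

We show here that the inherited classes are the only correction needed,
whatever the singularities are. Our setting is the following. Let
$$
F=\{f_1=\dots=f_r=0\}\subset\Ps:=\Ps^{N+r}
$$
be a smooth complete intersection of dimension $N\geq 2$ and
multidegree $2\leq n_1\leq\dots\leq n_r$. Let $G=\{g=0\}$ be a
hypersurface of degree $k$ not containing $F$, and put $X=F\cap G$. Both
$G$ and $X$ may be reducible or nonreduced. Let $\Lambda$ be the set of
hypersurfaces $G'$ of degree $k$ with $G'\cap F=X$ as schemes. Thus
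$\Lambda=\{G\}$ if $k<n_1$, while for $k=n_1$ the members of $\Lambda$
have equations $g+\sum_{n_i=k}\lambda_if_i$.

For a complete intersection $T$, a bar denotes the quotient by the class
of a linear section. So $\bH_{2p}(T)=H_{2p}(T)/\bZ(h^{\dim T-p}\cap[T])$,
where $[T]$ is counted with multiplicities, and $\bH_j(T)=H_j(T)$ for odd
$j$. We write $Hdg_p(T)\subseteq H_{2p}(T)$ for the group of classes
which are rationally of type $(-p,-p)$ in the mixed Hodge structure. It
contains $NS_p(T)$.

\begin{theorem}\label{main}
Assume $k\leq n_1$. For every $j\geq N$, intersection with $F$ and
push-forward give an exact sequence
$$
0\to\bigoplus_{G'\in\Lambda}\bH_{j+2r}(G')\to\bH_j(X)\to\bH_j(F).
$$
\end{theorem}

Here $F$ is any smooth complete intersection. A hypersurface $G'$ with
$\dim\Sing G'<r$ contributes nothing to the sum (Remark \ref{first}).
For $r=1$ and $k<n_1$ we thus recover the known injectivity as soon as
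$G$ has isolated singularities. The theorem is false for $k>n_1$.

To describe the image we let $F$ move, keeping $X$ fixed. For
$a=(a_1,\dots,a_r)$ in $B:=\bigoplus_iH^0(\oc_{\Ps}(n_i-k))$ put
$$
F_a=\{f_1+a_1g=\dots=f_r+a_rg=0\}.
$$
We say that $F$ is \emph{very general through $X$} if it is a very
general member of this family.

\begin{theorem}\label{mmain}
Assume that $N=2m$, that $k<n_1$, and that $F$ is very general through
$X$. Exclude the cases where $F$ is a quadric, a cubic surface or an
intersection of two quadrics.
\begin{itemize}
\item[(a)] The maps $NS_m(X)\to NS_m(F)$ and $Hdg_m(X)\to Hdg_m(F)$ are
onto after tensoring with $\bQ$.
\item[(b)] Every element of $\bNS_m(F)$ is the image of an element of
$Hdg_m(X)$. For $m\leq 2$ there is an exact sequence
$$
0\to\bNS_{m+r}(G)\to\bNS_m(X)\to\bNS_m(F)\to 0 .
$$
\end{itemize}
\end{theorem}

For hypersurfaces and $m\geq 2$, the bound $n>2m+1$ of \cite{DF1} has
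become $n\geq 3$. The range is now optimal: in the three excluded cases,
and for every multidegree with $k=n_1$, part (a) fails for some smooth
$X$ (Remark \ref{sharp}). For threefolds the two theorems determine the
class group. Below $\Br$ denotes the cohomological Brauer group.

\begin{corollary}\label{coro}
Assume that $N=4$, that $k\leq n_1$, and that $X$ is normal. Then every
$G'\in\Lambda$ is normal.
\begin{itemize}
\item[(a)] The sequence
$0\to\bigoplus_{G'\in\Lambda}\Cl(G')/h\to\Cl(X)/h\to\bNS_2(F)$ is exact.
\item[(b)] Under the hypotheses of Theorem \ref{mmain} there is an exact
sequence
$$
0\to\Cl(G)/h\to\Cl(X)/h\to\bHdg_2(F)\to\Br(G_{\reg})\to\Br(X_{\reg}),
$$
in which the image of $\Cl(X)/h$ is $\bNS_2(F)$. In particular $X$ is
factorial if and only if $G$ is factorial and $\rk NS_2(F)=1$.
\end{itemize}
\end{corollary}

These results apply to every complete intersection with isolated
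hypersurface singularities, of any codimension (Remark \ref{first}). If
$\rk NS_2(F)=1$ and $k<n_1$, part (a) gives $\Cl(G)\simeq\Cl(X)$ for
\emph{every} $G$ with $X$ normal, whereas the theorem of Ravindra and
Srinivas \cite{RS} asks $F$ to be general with respect to $G$.

For $m\geq 3$ two points are left open. We do not know whether
$Hdg_m(X)$ can be replaced by $NS_m(X)$ in Theorem \ref{mmain}(b); a
similar question is raised after Theorem 1.1 of \cite{DF4}. Also, an
algebraic class in the kernel of $\bH_{2m}(X)\to\bH_{2m}(F)$ comes from
Hodge classes on the hypersurfaces $G'$, but we do not prove that these
are algebraic.

Let us outline the proofs. Theorem \ref{main} reduces by induction to
the case of two divisors on a smooth variety. If their degrees differ,
the maps involved do not change when $F$ moves through $X$. We may
therefore treat $F\setminus X$ as a general hyperplane section of the
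complement of $G$. If their degrees agree, we compute the homology of
the pencil they span in two ways.

Part (a) of Theorem \ref{mmain} follows the plan of \cite{DF1}. The
auxiliary variety introduced there turns out to have isolated
singularities for every $G$, so the monodromy theorem of \cite{DF2}
applies. The optimal range comes from a period of a vanishing cycle.

Part (b) needs a different method. In \cite{DF3}, \cite{DF4} and
\cite{DF5} one passes from $\bQ$ to $\bZ$ by proving that a cokernel has
no torsion. For singular $G$ the cokernel of $NS_2(X)\to\bH_4(F)$ can
have torsion (Remark \ref{brauer}), and we must show that this torsion
is never algebraic. A cycle on $X$ which becomes divisible by $\ell$ on
$F$ defines a class modulo $\ell$ on $G$. If the quotient is algebraic,
we degenerate $F$ and prove that this class lifts to an integral Hodge
class. For $r=1$ the degeneration is the one to $G\cup M$, which goes
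back to Griffiths and Harris \cite{GH} and is used in \cite{Lo} and
\cite{OS}. The use of a torsion class as an obstruction, tested on a
component of a special fibre, is inspired by \cite{CV} and \cite{Sc}.

\section{Proof of Theorem \ref{main} and consequences}

Throughout, $R$ stands for $\bZ$, $\bQ$ or $\bZ/\ell$. We use freely the
standard properties of mixed Hodge structures \cite{PS}, and the
following two forms of the Lefschetz theorem.

\smallskip
(L1) \emph{If $S$ is a smooth locally closed subvariety of a projective
space, of dimension $d+1$, and $H$ is a general hyperplane, then
$H^i(S;R)\to H^i(S\cap H;R)$ is bijective for $i<d$ and injective for
$i=d$} (\cite{GM}, Part II, 1.2).

\smallskip
(L2) \emph{If $T$ is projective of dimension $d$, and $M$ is a general
hypersurface of a given degree, then the Gysin map
$H_q(T;R)\to H_{q-2}(T\cap M;R)$ is bijective for $q\geq d+2$.} Indeed
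$T\cap M$ has a tubular neighbourhood in $T$ (\cite{GM}, Part I, 1.11),
and the affine variety $T\setminus M$ has no homology in degree $>d$.

\smallskip
By Alexander duality, the map $H_{j+2r}(G;R)\to H_j(X;R)$,
$\beta\mapsto\beta\cdot F$, is the restriction
$$
H^{2N-j}(\Ps,\Ps\setminus G;R)\to H^{2N-j}(F,F\setminus X;R).
$$
It is a morphism of mixed Hodge structures up to twist, and it sends
linear sections to linear sections. It is also the cap product with the
Thom class pulled back by the section $(f_1,\dots,f_r)|_G$ (\cite{Fu},
19.1 and 19.2). Hence it does not change when $F$ is replaced by a smooth
$F_a$. The same remarks hold in any smooth ambient variety.

In the next two lemmas $Y$ is a smooth complete intersection of dimension
$N+1$, possibly a projective space. The divisors $F$ and $G$ are cut on
$Y$ by forms $f$ and $g$ of degrees $n$ and $k$. We assume $F$ smooth and
not contained in $G$, and we put $X=F\cap G$. For $j\geq N$ the group
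$H_{j+2}(Y;R)$ is zero or generated by a linear section.

\begin{lemma}\label{less}
If $k<n$ and $j\geq N$, the sequence
$$
0\to H_{j+2}(G;R)\to H_j(X;R)\to\bH_j(F;R)
$$
is exact.
\end{lemma}

\begin{proof}
The smooth divisors $F_a=\{f+ag=0\}$ form a differentiable fibre bundle
over a connected base, and all of them contain $X$. So the kernel of
$H_j(X;R)\to\bH_j(F_a;R)$ does not depend on $a$. Neither does the first
map, and we may assume $F$ general in this family.

The linear system spanned by $f$ and the forms $ag$ embeds
$U=Y\setminus G$, and $F\setminus X$ is now a general hyperplane section
of $U$. Put $i=2N-j\leq N$ and consider, with coefficients in $R$, the
diagram with exact rows
$$
\begin{array}{ccccccccc}
H^{i-1}(Y)&\to&H^{i-1}(U)&\to&H_{j+2}(G)&\to&H^i(Y)&\to&H^i(U)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^{i-1}(F)&\to&H^{i-1}(F\setminus X)&\to&H_j(X)&\to&H^i(F)&\to&
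H^i(F\setminus X).
\end{array}
$$
By the Lefschetz theorem and (L1), the first two vertical maps are
bijective and the last two are injective. Hence the middle one is
injective. Its image clearly dies in $\bH_j(F)=H^i(F)/H^i(Y)$.

Conversely, suppose that $x\in H_j(X)$ maps to $y|_F$, with
$y\in H^i(Y)$. Then $y$ vanishes on $F\setminus X$, hence on $U$, so it
lifts to some $\beta\in H_{j+2}(G)$. The difference $x-\beta\cdot F$
comes from $H^{i-1}(F\setminus X)=H^{i-1}(U)$, and therefore from
$H_{j+2}(G)$.
\end{proof}

\begin{lemma}\label{equal}
If $k=n$ and $j\geq N$, put $G_t=\{g+tf=0\}\subset Y$. Then the sequence
$$
0\to\bigoplus_{t\in\bC}\bH_{j+2}(G_t)\to\bH_j(X)\to\bH_j(F)
$$
is exact.
\end{lemma}

\begin{proof}
We may assume $j\leq 2N-2$, since otherwise the first two terms vanish.
Put $q=j+2$. Let $\tilde Y\subset Y\times\Ps^1$ be the total space of the
pencil, with projection $p:\tilde Y\to Y$. It contains $E=X\times\Ps^1$
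as a Cartier divisor, with $\oc(E)=\oc(n,-1)$. Let
$$
\theta:H_q(\tilde Y)\to H_j(E)\to H_j(X)
$$
be intersection with $E$ followed by projection. On $H_q(G_t)$ it is the
map $\beta\mapsto\beta\cdot F$.

We first decompose $H_q(\tilde Y)$, as in \cite{DF4}, Corollary 2.6. For
$y\in H_q(Y)$ with Poincar\'e dual $y^\vee$, put
$p^!y=p^*y^\vee\cap[\tilde Y]$. Then $p_*p^!y=y$, and $\theta(p^!y)=0$
because $p_*[E]=0$. Since $H_*(\tilde Y,E)\simeq H_*(Y,X)$, the kernel of
$p_*$ consists of the classes $x\times[\Ps^1]$ with $x\in H_j(X)$.
Moreover $\theta(x\times[\Ps^1])=-x$. So
$$
(p_*,\theta):H_q(\tilde Y)\to H_q(Y)\oplus H_j(X)
$$
is bijective, with inverse $(y,x)\mapsto p^!y-x\times[\Ps^1]$.

Let $Y^\circ$ be the complement in $\tilde Y$ of the smooth fibre $F$
over $\infty$. In the exact sequence
$$
H_{q+1}(\tilde Y)\to H_{j+1}(F)\to H_q(Y^\circ)\to H_q(\tilde Y)\to H_j(F)
$$
the first map is onto by the Lefschetz theorem. The last one sends
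$(y,x)$ to $y\cdot F-x$, and $y\mapsto y\cdot F$ is injective. Therefore
\begin{equation}\label{theta}
\theta:H_q(Y^\circ)\xrightarrow{\ \sim\ }\ker\bigl(H_j(X)\to\bH_j(F)\bigr).
\end{equation}

Now let $G_{t_1},\dots,G_{t_s}$ be the singular fibres of
$Y^\circ\to\bC$, and let $G_b$ be a smooth one. Take small disks around
the $t_i$ and join them to $b$ by paths meeting only at $b$, as in
\cite{La}, 5.3. Let $T_i$ be the inverse image of the $i$-th disk and
path. Then $G_{t_i}\subset T_i$ and $\bigcup T_i\subset Y^\circ$ are
homotopy equivalences, and
$$
H_q(Y^\circ,G_b)=\bigoplus_iH_q(T_i,G_b).
$$
As $q-1>N$, the homology of $G_b$ in degrees $q-1$ and $q$ is generated
by linear sections. It injects into the homology of the projective space,
hence into that of $T_i$ and of $Y^\circ$. Also $[G_b]=[G_{t_i}]$ in
$H_{2N}(T_i)$. The last formula thus reads
$$
H_q(Y^\circ)/H_q(G_b)=\bigoplus_i\bH_q(G_{t_i}).
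$$
Since $\bH_q(G_t)=0$ for smooth $G_t$, the lemma follows from
(\ref{theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $r$. For $r=1$ apply the two lemmas with $Y=\Ps$; in
Lemma \ref{less}, divide the first two terms by the linear sections.

For $r\geq 2$ let $Y$ be defined by the forms $f_i+b_if_1$,
$2\leq i\leq r$, with $b_i$ general of degree $n_i-n_1$. By Bertini's
theorem $Y$ is smooth where $f_1\neq 0$. It is also smooth along its
smooth Cartier divisor $Y\cap\{f_1=0\}=F$. The lemmas give an exact
sequence
$$
0\to\bigoplus_D\bH_{j+2}(D)\to\bH_j(X)\to\bH_j(F),
$$
where $D$ runs through the members of $|\oc_Y(k)|$ with $D\cap F=X$.
Since $\bH_{j+2}(Y)=0$, the induction hypothesis identifies
$\bH_{j+2}(D)$ with the direct sum of the $\bH_{j+2r}(G')$ over the
hypersurfaces $G'$ of degree $k$ with $G'\cap Y=D$. As $D$ varies, each
member of $\Lambda$ occurs exactly once.
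\end{proof}

When $k<n_1$ only Lemma \ref{less} is used, and the same induction gives,
for $j\geq N$ and every $R$, the exact sequence
\begin{equation}\label{modl}
0\to H_{j+2r}(G;R)\to H_j(X;R)\to\bH_j(F;R).
\end{equation}

To pass to class groups we need some standard facts on divisors.

\begin{lemma}\label{div}
Let $T$ be a projective scheme of pure dimension $d$.
\begin{itemize}
\item[(i)] $Hdg_{d-1}(T)=NS_{d-1}(T)$.
\item[(ii)] If $T$ is a normal variety and $\tilde T$ is a resolution,
then $H_{2d-1}(T)=H^1(T_{\reg})=H^1(\tilde T)$, and there are exact
sequences
$$
0\to\Pic^0(\tilde T)\to\Cl(T)\to NS_{d-1}(T)\to 0,
$$
$$
0\to NS_{d-1}(T)/\ell\to H_{2d-2}(T;\bZ/\ell)\to\Br(T_{\reg})[\ell]\to 0.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $T$ reduced, and $T_{\reg}=\tilde T\setminus D$ with
$\tilde T$ a resolution and $D$ a divisor.

(i) A class in $Hdg_{d-1}(T)$ restricts to a class $x\in H^2(T_{\reg})$
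of type $(1,1)$. Having weight $2$, it extends rationally to $\tilde T$.
The obstruction to an integral extension lies in
$H_{2d-3}(D)\subseteq H^1(D_{\reg})$, which has no torsion. So $x$ extends
to an integral class on $\tilde T$. The extension has type $(1,1)$ by
strictness, because the kernel of the restriction is spanned by the
components of $D$. Hence $x$ is the class of a divisor. Finally, the
kernel of $H_{2d-2}(T)\to H^2(T_{\reg})$ is generated by the
$(d-1)$-dimensional components of $\Sing T$.

(ii) Here $\dim\Sing T\leq d-2$, so $H_{2d-i}(T;R)=H^i(T_{\reg};R)$ for
$i\leq 2$. The components of $D$ are exceptional, hence linearly
independent in $H^2(\tilde T;\bQ)$. This gives
$H^1(\tilde T)=H^1(T_{\reg})$ and the first sequence. The second one is
the Kummer sequence of $T_{\reg}$, as $\Pic(T_{\reg})=\Cl(T)$ and
$\Pic^0(\tilde T)$ is divisible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}(a)]
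Morphisms of mixed Hodge structures are strict, so the sequence of Theorem
\ref{main} stays exact on Hodge classes. For $N=j=4$, Lemma \ref{div}(i)
turns it into the exact sequence
\begin{equation}\label{ns}
0\to\bigoplus_{G'\in\Lambda}\bNS_{2+r}(G')\to\bNS_2(X)\to\bNS_2(F).
\end{equation}
So far the normality of $X$ has not been used.

Since $X$ is cut on $G'$ by a regular sequence of $r$ forms, we have
$X_{\reg}\subset G'_{\reg}$ and $\dim\Sing G'\leq r+1=\dim G'-2$. So $G'$
is normal, and restriction of line bundles defines $\Cl(G')\to\Cl(X)$.
Theorem \ref{main} with $j=5$ gives
$\bigoplus H^1(G'_{\reg})\simeq H^1(X_{\reg})$, because $H_5(F)=0$. Hence
$\bigoplus\Pic^0(\tilde G')\simeq\Pic^0(\tilde X)$. Together with
(\ref{ns}) and Lemma \ref{div}(ii), this proves the assertion.
\end{proof}

\begin{remark}\label{first}
(i) If $\dim\Sing G'<r$, then $r$ general hyperplanes cut $G'$ in a smooth
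hypersurface of dimension $N-1$. By (L2), $\bH_{j+2r}(G')=0$ for $j\geq N$.

(ii) Several summands may occur. The threefold $x_0x_1=x_2x_3=x_4x_5$ in
$\Ps^5$ lies on three quadrics of rank $4$, and each contributes a copy of
$\bZ$ to $\Cl(X)/h$. A plane of $X$ generates $\bH_4(F)=\bZ$, so
$\Cl(X)/h\simeq\bZ^4$.

(iii) Let $X$ be any complete intersection with isolated hypersurface
singularities, with equations $g,f_1,\dots,f_r$, where $g$ has the lowest
degree. Then the general $F_a$ is smooth. This is clear along $X_{\reg}$,
and follows from Bertini's theorem outside $X$. At a singular point of
$X$ the differentials $dg,df_1,\dots,df_r$ have rank $r$, so the
$df_i+a_i\,dg$ are independent for general $a$. If the lowest degree is
repeated, one can still arrange $k<n_1$: view the linear span of $X$ as a
hyperplane $G$ in a projective space of one more dimension.

(iv) The hypothesis $k\leq n_1$ cannot be dropped. On a smooth quadric
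surface $F$ take $X=L_1\cup L_2\cup\Gamma$, with $L_1,L_2$ lines of type
$(1,0)$ and $\Gamma$ irreducible of type $(1,3)$. No proper subcurve has
type $(e,e)$, so every cubic $G'\in\Lambda$ is integral and $\bH_4(G')=0$.
Yet $L_1-L_2$ is a nonzero element of the kernel of $\bH_2(X)\to\bH_2(F)$.
\end{remark}

\section{Proof of Theorem \ref{mmain} and consequences}

We keep the hypotheses of Theorem \ref{mmain}. Put $U=\Ps\setminus G$, and
let $B^\circ\subseteq B$ be the dense open set where $F_a$ is smooth of
dimension $2m$. We identify $H_{2m}(F_a)$ with $H^{2m}(F_a)$. This group
and $\bH_{2m}(F_a)$ have no torsion, by the Lefschetz theorem. Let $I$ be
the image of $H_{2m}(X;\bQ)$ in $H^{2m}(F_a;\bQ)$. It is a constant
subvariation of Hodge structure containing $h^m$. So we have a
decomposition of variations over $B^\circ$
$$
H^{2m}(F_a;\bQ)=I\oplus V,\qquad V=I^\perp .
$$

We shall use the following theorem (\cite{DF2}, Theorem 3.1 and Corollary
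3.7).

\smallskip
(M) \emph{Let $Q$ be an integral projective variety with isolated
singularities. In the middle rational cohomology of a general hyperplane
section, the orthogonal complement of the monodromy invariants is spanned
by the vanishing cycles of the hyperplanes of a general pencil which are
tangent to $Q_{\reg}$. It is zero or irreducible under monodromy.}

\begin{proposition}\label{hodge}
For very general $a$, every rational Hodge class in $H^{2m}(F_a;\bQ)$ lies
in $I$.
\end{proposition}

\begin{proof}
At a very general point, the Hodge classes of $V$ form a local subsystem
which is everywhere of type $(m,m)$. So we may assume $V\neq 0$, and it is
enough to prove that $V$ is irreducible and not of type $(m,m)$.

Fix general $a_1,\dots,a_{r-1}$, and let $Y$ be defined by the forms
$f_i+a_ig$ with $i<r$ (so $Y=\Ps$ if $r=1$). By Bertini's theorem and (L1),
applied $r-1$ times, $Y\setminus G$ is smooth and connected of dimension
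$2m+1$, and
\begin{equation}\label{YU}
H^{2m}(Y\setminus G;\bQ)=H^{2m}(U;\bQ).
\end{equation}
The total space of $\oc_Y(n_r-k)$, with fibre coordinate $\tau$, is the
complement of the vertex in the projective cone over a Veronese image of
$Y$. Let $Q$ be the closure in this cone of the divisor $f_r+\tau g=0$.
This divisor is Cohen-Macaulay, and it is isomorphic to $Y\setminus G$
outside the locus $g=0$, which has dimension $2m$. Hence $Q$ is integral.
The hyperplanes missing the vertex have equations $\tau=a_r$, and they cut
on $Q$ the varieties $F_a$. Since one of these is smooth, $Q$ has isolated
singularities.

We claim that $I$ is the space of invariants when only $a_r$ varies. Let
$\xi$ be invariant. By \cite{De}, 4.1.1, it is the restriction of a class
of lowest weight $2m$ on the total space of this smooth family. Removing
$X$ from all the fibres, we get a Zariski open subset of an affine bundle
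over $Y\setminus G$. Classes of lowest weight extend from an open subset to
a smooth variety containing it. So $\xi|_{F_a\setminus X}$ comes from
$W_{2m}H^{2m}(Y\setminus G;\bQ)$. By (\ref{YU}) this space is spanned by
$h^m$, which is zero in $H^{2m}(U;\bQ)$. Thus $\xi$ vanishes on
$F_a\setminus X$, that is, $\xi\in I$. This proves the claim, and by (M)
the local system $V$ is irreducible.

As $V\neq 0$, (M) also shows that the dual variety of $Q$ is a
hypersurface. So the general tangent hyperplane section has an ordinary
double point $p$, which lies in $Y\setminus G$. Take a general pencil
$F_t=\{\phi-t\psi=0\}\subset Y$ of our family which has this section at
$t=0$. Choose coordinates $z_0,\dots,z_{2m}$ on $Y$ near $p$ with
$\phi/\psi=q(z):=\sum z_i^2$. The vanishing sphere $\delta_t\subset F_t$ is
disjoint from $X$, so its class lies in $V$. We have
$$
K_Y\otimes\oc(mn_r)=\oc_Y(\kappa),\qquad
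\kappa=\sum_{i<r}(n_i-1)+m(n_r-2)-2,
$$
and $\kappa<0$ exactly in the three excluded cases. Let $\omega$ be a
section of this bundle with $\omega(p)\neq 0$, and put
$\omega_t=\omega/(\phi-t\psi)^m$. For small $t\neq 0$, both $F_t$ and a
neighbourhood of it in $Y$ are smooth, and $\omega_t$ has a pole of order
$m$ along $F_t$. Hence its residue lies in the step $m+1$ of the Hodge
filtration of $H^{2m}(F_t;\bC)$ (\cite{Gr}; \cite{De}, 3.1.11). Near $p$ we
have $\omega_t=u\,dz/(q-t)^m$ with $u(0)\neq 0$, so
$$
\int_{\delta_t}\Res\omega_t=\frac{1}{(m-1)!}\,\frac{d^{m-1}}{dt^{m-1}}
\int_{\delta_t}\frac{u\,dz}{dq}.
$$
Rescaling $z$ by $\sqrt t$ shows that the last integral is $t^{m-1/2}$ times
a holomorphic function of $t$. The value of this function at $0$ is a
nonzero multiple of $u(0)$. The derivative is therefore nonzero for small
$t\neq 0$, and $\delta_t$ is not of type $(m,m)$.
\end{proof}

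The relative Hilbert scheme of the family $\{F_a\}_{a\in B^\circ}$ and its
fibre powers have countably many irreducible components. Give them the
reduced structure. Since $F$ is very general, generic flatness allows us to
assume:

\smallskip
$(*)$ \emph{each of these components which meets the fibre over $F$ is flat
over a neighbourhood of $F$ in $B^\circ$.}

\begin{proof}[Proof of Theorem \ref{mmain}(a)]
By strictness, $I$ is a quotient of the pure polarizable Hodge structure
$W_{-2m}H_{2m}(X;\bQ)$. So its Hodge classes lift to Hodge classes of $X$,
and Proposition \ref{hodge} gives the assertion on $Hdg_m$.

Let $Z\subset F$ be a subvariety of dimension $m$. Its class is the image of
some $x\in H_{2m}(X;\bQ)$. Let $\hc$ be a component of the relative Hilbert
scheme through $Z$. It dominates $B^\circ$ by $(*)$. As $\hc$ is connected,
the class of each of its members is the image of the same $x$. A subvariety
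of $\hc$, generically finite of degree $d>0$ over $B^\circ$, sweeps out a
cycle $\zc$ of codimension $m$ in the total space of the family. The class
of $\zc$ restricts to the image of $dx$ on the general fibre, hence on every
fibre.

The complement of $X\times B^\circ$ in the total space is open in an affine
bundle over $U$. So its Chow group in codimension $m$ is generated by $h^m$,
and is killed by $k$. Thus $k\zc$ is rationally equivalent to a cycle on
$X\times B^\circ$, and then to $\gamma\times B^\circ$ for some $m$-cycle
$\gamma$ on $X$ (\cite{Fu}, Propositions 1.8 and 1.9). Restricting to $F$ we
get $kd[Z]=[\gamma]$.
\end{proof}

The next lemma is the main step towards integral coefficients.

\begin{lemma}\label{key}
Let $Z$ be an $m$-cycle on $F$ and $\gamma$ an $m$-cycle on $X$, with
$[\gamma]=\ell[Z]$ in $H_{2m}(F)$ and $\ell\geq 1$. Then there is a class
$\beta'\in Hdg_{m+r}(G)$ such that $[\gamma]-\beta'\cdot F$ is divisible by
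$\ell$ in $H_{2m}(X)$.
\end{lemma}

\begin{proof}
By (\ref{modl}) there is $\beta\in H_{2m+2r}(G;\bZ/\ell)$ with
$\beta\cdot F=[\gamma]$ modulo $\ell$. We must lift $\beta$ to
$Hdg_{m+r}(G)$. The image of $\beta$ in $H^{2m}(\Ps;\bZ/\ell)$ vanishes on
$F$, hence is zero. So $\beta=\partial\alpha$ for some
$\alpha\in H^{2m-1}(U;\bZ/\ell)$, where $\partial$ is the coboundary. As
$\beta\cdot F_a$ does not depend on $a$, we have
\begin{equation}\label{alpha}
\partial(\alpha|_{F_a\setminus X})=[\gamma]\quad\text{in }H_{2m}(X;\bZ/\ell),
\quad\text{for all }a\in B^\circ .
\end{equation}

Choose the origin of $B$ so that $F=F_0$. Take a general
$b=(b_1,\dots,b_r)\in B$, and let $M=\{b_1=\dots=b_r=0\}$. This is a smooth
variety of dimension $2m$. By (L2), applied $r$ times, the Gysin map
\begin{equation}\label{GM}
H_{2m+2r}(G;R)\to H_{2m}(G\cap M;R)
\end{equation}
is bijective. We shall let $F_{sb}$ degenerate as $s\to\infty$.

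\smallskip
\emph{Step 1: spreading out $Z$.} Apply $(*)$ to the point defined by the
components of $Z$. We find a curve through this point which dominates the
line $\bC b$. This gives a smooth projective curve $\overline C$, a
nonconstant rational function $s$ on it, and an affine open set
$C\subset\overline C$, with the following properties. The varieties
$\fc_c:=F_{s(c)b}$ form a smooth family $\fc\to C$. There is a cycle $\zc$ of
codimension $m$ on $\fc$, whose components dominate $C$, and which has
$Z\subset F$ as one of its fibres. In particular the class of
$\gamma\times C-\ell\zc$ vanishes on every fibre. Let $c_0\in\overline C$ be a
pole of $s$, and let $t$ be a rational function which is a local parameter at
$c_0$. Shrinking $C$, we may assume $t$ invertible on $C$.

The curve $C$ has the homotopy type of a graph, and $H^{2m-1}(\fc_c)=0$. By
the Leray spectral sequence, $H^{2m}(\fc)$ injects into $H^{2m}(\fc_c)$. So
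$\gamma\times C-\ell\zc$ is cohomologous to zero on $\fc$. Put
$\Sigma=(X\times C)\cup|\zc|$. We get a class
$\eta\in H^{2m-1}(\fc\setminus\Sigma)$ with
\begin{equation}\label{eta}
\partial\eta=[\gamma\times C-\ell\zc]\quad\text{in }
H^{2m}(\fc,\fc\setminus\Sigma).
\end{equation}
On each fibre $\fc_c\setminus\Sigma_c$, the classes $\eta$ and $\alpha$ have
the same coboundary modulo $\ell$, by (\ref{alpha}). Since
$H^{2m-1}(\fc_c;\bZ/\ell)=0$, it follows that
\begin{equation}\label{cong}
\eta\equiv\alpha\pmod\ell\quad\text{on }\fc_c\setminus\Sigma_c,
\quad\text{for all }c\in C.
\end{equation}

\smallskip
\emph{Step 2: specialization.} Inside $U\times\overline C$, the equations
$f_i/s+b_ig=0$ extend the family $\fc\setminus(X\times C)$ over $c_0$. The
new fibre is $M\setminus G$, so the extended family is smooth over
$C\cup\{c_0\}$. Remove from it the closure of $|\zc|$, and call the result
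$\vc$. Then $\vc$ is the union of $\fc\setminus\Sigma$ and of the smooth
divisor
$$
\vc_0=M\setminus(G\cup Z_0),
$$
where $Z_0\subset M$ is closed, of dimension at most $m$, and has no
component in $G$. Let $\lambda\in H^1(C)$ be the class of $dt/(2\pi it)$, and
define
$$
\spe:H^{2m-1}(\fc\setminus\Sigma;R)\to H^{2m-1}(\vc_0;R),\qquad
\spe(\zeta)=\Res_{\vc_0}(\lambda\cup\zeta).
$$
This map commutes with change of coefficients, and has three further
properties.
\begin{itemize}
\item[(1)] For $R=\bQ$ it is a morphism of mixed Hodge structures, because
$\lambda$ has type $(1,1)$ and the residue has type $(-1,-1)$.
\item[(2)] If $\zeta$ extends to $\vc$, then $\spe(\zeta)$ is the restriction
of the extension to $\vc_0$.
\item[(3)] For $R=\bQ$ or $\bZ/\ell$, it kills every class which vanishes on
all the fibres over $C$.
\end{itemize}
To see (3), let $\sigma$ be a singular cycle of $\vc_0$ with coefficients in
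$R$. Near its compact support the submersion $t$ is a product. So
$\langle\spe(\zeta),\sigma\rangle
=\langle\lambda\cup\zeta,S^1\times\sigma\rangle$ is the value of $\zeta$ on a
copy of $\sigma$ in a nearby fibre. For these two rings, a cohomology class
is determined by its values on cycles.

Put $\eta_0=\spe(\eta)\in H^{2m-1}(\vc_0)$. The class $\alpha$ is defined on
all of $\vc$, so (\ref{cong}), (2) and (3) give
\begin{equation}\label{congzero}
\eta_0\equiv\alpha|_{\vc_0}\pmod\ell .
\end{equation}
Let $K$ be the image of $H^{2m-1}(\fc;\bQ)$ in
$H^{2m-1}(\fc\setminus\Sigma;\bQ)$, that is, the kernel of $\partial$. The
class (\ref{eta}) has type $(m,m)$. By strictness, so has the class of $\eta$
modulo $K$. The elements of $K$ vanish on the fibres, so $\spe(K)=0$ by (3).
By (1) we conclude that \emph{$\eta_0$ has type $(m,m)$}.

\smallskip
\emph{Step 3: return to $G$.} Since $\dim(G\cap Z_0)\leq m-1$, the
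Mayer-Vietoris sequence gives
$$
H^{2m}(M,\vc_0)=H_{2m}\bigl((G\cap M)\cup Z_0\bigr)
=H_{2m}(G\cap M)\oplus H_{2m}(Z_0).
$$
By Step 2, the first component of $\partial\eta_0$ lies in $Hdg_m(G\cap M)$.
By (\ref{congzero}), its reduction modulo $\ell$ is
$\partial(\alpha|_{M\setminus G})=\beta\cdot M$. Its inverse image under the
isomorphism (\ref{GM}) is then a class $\beta'\in Hdg_{m+r}(G)$ which reduces
to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mmain}(b)]
Let $Z$ be an $m$-cycle on $F$. By part (a) there are $\ell\geq 1$ and an
$m$-cycle $\gamma$ on $X$ with $[\gamma]=\ell[Z]$. By Lemma \ref{key} we can
write $[\gamma]-\beta'\cdot F=\ell\gamma'$ in $H_{2m}(X)$, and then
$\gamma'\in Hdg_m(X)$. The class $\beta'\cdot F$ dies in $\bH_{2m}(F)$, and
this group has no torsion. So $\gamma'$ maps to $[Z]$ in $\bH_{2m}(F)$.

For $m=2$ we have $Hdg_2(X)=NS_2(X)$ by Lemma \ref{div}(i), so the last map
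of (\ref{ns}) is onto. For $m=1$ the groups $H_2(X)$ and $H_{2+2r}(G)$ are
generated by irreducible components, and we conclude by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}(b)]
By Corollary \ref{coro}(a) and Theorem \ref{mmain}(b), the sequence
$$
0\to\Cl(G)/h\to\Cl(X)/h\to\bNS_2(F)\to 0
$$
is exact. The factoriality criterion follows, because $\bNS_2(F)$ has no
torsion.

It remains to identify $E=\bHdg_2(F)/\bNS_2(F)$ with the kernel $E'$ of
$\Br(G_{\reg})\to\Br(X_{\reg})$. By Theorem \ref{mmain}(a) and Lemma
\ref{div}(i), $E$ is finite, so it is the torsion subgroup of
$\bH_4(F)/\bNS_2(F)$. Hence, for every $\ell$,
$$
E[\ell]\simeq\ker\bigl(\bNS_2(F)/\ell\to\bH_4(F;\bZ/\ell)\bigr).
$$
We have $\bNS_2(F)=NS_2(X)/NS_{2+r}(G)$. By (\ref{modl}) and Lemma
\ref{div}(ii), we may view $H_{4+2r}(G;\bZ/\ell)$, $NS_2(X)/\ell$ and
$NS_{2+r}(G)/\ell$ as subgroups of $H_4(X;\bZ/\ell)$. The first of them is
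the kernel of the map to $\bH_4(F;\bZ/\ell)$. Therefore
$$
E[\ell]\simeq
\frac{H_{4+2r}(G;\bZ/\ell)\cap\bigl(NS_2(X)/\ell\bigr)}{NS_{2+r}(G)/\ell}
\simeq E'[\ell],
$$
the second isomorphism being given by Lemma \ref{div}(ii) again. As $E$ is
finite and $E'$ is a torsion group, taking $\ell$ sufficiently divisible
gives $E\simeq E'$.
\end{proof}

We finish by showing that the hypotheses on the degrees are needed, and that
the Brauer groups cannot be left out.

\begin{remark}\label{sharp}
If $X$ is smooth then $H_{2m}(X)$ has rank one. For an even dimensional
quadric, a cubic surface, or an even dimensional intersection of two
quadrics, $NS_m(F)$ has rank at least two. So these cases must be excluded
from Theorem \ref{mmain}.

Now suppose that $k=n_1$, and let $e\geq 1$ be the number of indices with
$n_i=k$. Take for $g,f_1,\dots,f_e$ general linear combinations of
$x_0^k,\dots,x_{2m+e}^k$, and take the other $f_i$ general. Then $X$ is
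smooth. For general $a$, the projection to the first $2m+2$ coordinates is a
finite morphism from $F_a$ onto a smooth diagonal hypersurface of degree
$k\geq 2$ in $\Ps^{2m+1}$. This hypersurface contains $m$-planes, whose
classes are not proportional to $h^m$. Pulling back, we get
$\rk NS_m(F_a)\geq 2$. So Theorem \ref{mmain}(a) fails for every multidegree
with $k=n_1$.
\end{remark}

\begin{remark}\label{brauer}
The map $\Br(G_{\reg})\to\Br(X_{\reg})$ need not be injective. Take general
quadratic forms $q,A_0,\dots,A_3$ on $\Ps^5$, and put
$$
g=x_0x_1x_2x_3-q^2,\qquad f=x_0A_0^2+x_1A_1^2+x_2A_2^2+x_3A_3^2 .
$$
The singular locus of $G$ is the union of the surfaces $x_i=x_j=q=0$,
$0\leq i<j\leq 3$. The linear system spanned by the $x_iA_i^2$ has finitely
many base points on $G$. So $X$ meets $\Sing G$ in a curve and has finitely
many other singular points, and in particular it is normal. At a base point of
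this system in $\Ps^5$ we have $df=\sum A_i^2\,dx_i$. By Bertini's theorem,
$\{f=0\}$ is thus smooth outside the curve $A_0=\dots=A_3=0$, which misses
$\Sing G$. It follows that the general $F_a$ is smooth.

Put $u=x_1/x_0$, $v=x_2/x_0$ and $w=q/x_0^2$, so that $x_3/x_0=w^2/uv$ on $G$.
The divisors of $u$ and $v$ on $G$ are divisible by $2$. Hence the quaternion
algebra $(u,v)$ defines a class in $\Br(G_{\reg})$. The field $\bC(G)$ is the
function field of the conic $q(1,u,v,w^2/uv,x_4,x_5)=w$ over $\bC(u,v,w)$, and
this conic has rational points at infinity. So $\bC(G)$ is purely
transcendental over $\bC(u,v)$, and the class is not zero. On $X$, the equation
$f=0$ makes the norm form $\langle 1,u,v,uv\rangle$ isotropic, so the class
dies. By Corollary \ref{coro}(b), the cokernel of $NS_2(X)\to\bH_4(F)$ has an
element of order two.
\end{remark}

\end{document}
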